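# Reachability in One-Counter Automata with Disequality Tests Is NP-Complete

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that reachability is NP-complete for one-counter automata with binary-encoded updates, equality tests and disequality tests. The best previous upper bound was in the third level of the polynomial hierarchy. The proof shows that every reachable configuration is reached by a run made of polynomially many single transitions and powers of simple cycles, with a bound that does not depend on the numbers in the automaton. Consequently, the problem stays in NP when the tested values are parameters, and it is decidable when the updates are parameters too.

## 1. Introduction

A *one-counter automaton* (OCA) is a finite directed multigraph $(Q,T)$ with an update $w(e)\in\mathbb Z$ on each transition $e$ and a finite set of tests at each state. A test has the form $x=c$ or $x\ne c$. A configuration $(q,z)\in Q\times\mathbb Z$ is *valid* if $z\ge0$ and $z$ passes all tests at $q$. A *run* follows transitions, adds their updates to the counter, and visits only valid configurations. All numbers are written in binary. Tests on transitions can be simulated by subdividing the transitions.

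The *reachability* problem asks for a run from a given configuration $s$ to a given configuration $t$. *Control-state reachability* specifies only the state of $t$. *Repeated reachability* asks for an infinite run from $s$ that visits a given state infinitely often.

In a *parametric* OCA, tested values or updates may be linear terms, with integer coefficients, in integer parameters. The question is then whether some valuation of the parameters admits the required run.

### Previous results

Without disequality tests, reachability is NP-complete (Haase, Kreutzer, Ouaknine and Worrell [11]). With tests $x\le c$ it is PSPACE-complete (Fearnley and Jurdziński [10]).

Disequality tests lie between these cases. They arose in work of Demri and Sangnier on Freeze LTL [9]. Almagor, Cohen, Pérez, Shirmohammadi and Worrell [1] proved that control-state reachability is in P when there are only disequality tests. They left the complexity of reachability open, between NP and PSPACE. The best bounds so far are due to Chistikov, Leroux, Sinclair-Banks and Waldburger [7]:

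- $\mathrm{coNP}^{\mathrm{NP}}$ with disequality tests only;
- $\mathrm{P}^{\mathrm{NP}^{\mathrm{NP}}}$ with both kinds of test.

Their method certifies non-reachability. They report being unable to find easily verifiable witnesses of reachability.

For parametric OCA, reachability is decidable with parametric updates and equality tests [11]. It is also decidable with constant updates and parametric equality and disequality tests (Lechner, Mayr, Ouaknine, Pouly and Worrell [13]). The authors of [13] note that neither result appears to reduce to the other. With unary updates and parametric tests, the problem is in NP (Bollig, Quaas and Sangnier [4]).

### New results

**Theorem 1.** *Reachability, control-state reachability and repeated reachability are NP-complete for OCA with equality and disequality tests. This remains true when the tested values are parametric. Moreover, an existential Presburger formula for the reachability relation, with the parameters as free variables, can be computed in polynomial time.*

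Write EPAD for satisfiability in existential Presburger arithmetic with divisibility. EPAD is decidable [15] and in NEXPTIME [14]. A recent preprint shows that it is NEXPTIME-hard [2].

**Theorem 2.** *When both updates and tests are parametric, all three problems are decidable in NEXPTIME. Reachability is polynomial-time equivalent to EPAD, and hence NEXPTIME-complete by [2].*

This covers the models of both [11] and [13]. To our knowledge, decidability of their common generalisation was not known.

Both theorems follow from a structural result. A *block* is a single transition or a positive power of a simple cycle. The *cost* of a walk or run is the least number of blocks whose concatenation gives its sequence of transitions.

**Theorem 3.** *Consider an OCA with at most $n$ states, $m$ transitions and $k$ tests, where $n,m,k\ge1$. If $t$ is reachable from $s$, then it is reachable by a run of cost*
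$$O\big(k^3n^8(k+n)(n+m)\big).$$
*The bound is independent of the updates, the tested values, $s$ and $t$.*

We have not optimised the exponents.

### Method and credit

We build on the proof of the quadratic bound for shortest paths in one-counter systems by Chistikov, Czerwiński, Hofman, Pilipczuk and Wehar [6]. That proof has two parts. It *lifts* the middle of a run away from all tests, by pumping a positive and a negative cycle and correcting residues. It then *amortises* over the whole run, charging configurations to pairs consisting of a state and a residue modulo the effect of a distinguished cycle. Lifting also appears in [8, 11], and with disequality tests in [7].

Disequality tests can block the pumping. However, they block only a few residue classes modulo the effect of the cycle. This observation underlies the "bounded chains" of [1, 7]. We use it to run a residue amortisation precisely where lifting fails.

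The main new step is the choice of modulus. We assign to each configuration the largest effect of a suitable cycle that it can reach by a simple path. Along a run that cannot be lifted, this modulus changes only polynomially often. While it is constant, a potential function makes the run climb slowly, so the run crosses the level of each test only polynomially often. Between crossings, the run can be reordered into few blocks.

## 2. Conventions

A *simple path* is a possibly empty walk with no repeated state. A *simple cycle* is a nonempty closed walk whose only repeated state is its base. The *effect* $w(\pi)$ of a walk $\pi$ is the sum of its updates. A walk is *nonnegative from $z$* if $z+w(\pi')\ge0$ for every prefix $\pi'$. This notion ignores the tests.

A *rearrangement* of a walk is a walk with the same endpoints and the same multiset of transitions. A run is *repetition-free* if no configuration occurs twice. Every shortest run between two configurations is repetition-free.

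The *reverse* of an OCA reverses the transitions, negates the updates and keeps the tests. Its runs are the reversed runs of the original, with the same costs.

We use the following standard fact.

**Rotation.** A cycle of nonnegative effect has a rotation all of whose prefixes have nonnegative effect: start just after a prefix of minimum effect. By reversal, a cycle of negative effect has a rotation that never goes below its final value. Both properties pass to powers of the cycle.

Throughout, put
$$R=2n(n+2m),\qquad K=2kn,\qquad M=168\,K^3n^2(k+n)R .$$

## 3. Two rearrangement lemmas

This section concerns arbitrary integer weights $w$ on $(Q,T)$, and tests play no role. The *heights* of a walk are the effects of its prefixes, including the empty one, plus a fixed starting height.

The first lemma is a variant of known normal forms for one counter without tests; compare [3, 11].

**Lemma 4.** *Every walk $\pi$ has a rearrangement of cost at most $R$ whose minimum height is at least that of $\pi$.*

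*Proof.* Assume that $\pi$ is nonempty and starts at height $0$. Mark the first and the last occurrence of every state. The marked positions $i_0<\dots<i_r$ include both ends of $\pi$. They cut it into segments $\pi_1,\dots,\pi_r$, with $r<2n$.

*Decomposing a segment.* Repeatedly erase from $\pi_j$ a factor that is a simple cycle, until a simple path $\sigma_j$ remains. Let $P_j\ge0$ be the total effect of the erased cycles of nonnegative effect. Each erased cycle lies entirely before or entirely after any given surviving transition. So for every prefix $\sigma'$ of $\sigma_j$ there is a prefix $\pi'$ of $\pi_j$ with
$$P_j+w(\sigma')\ge w(\pi').\tag{1}$$

The transitions of the erased nonnegative cycles form a circulation. Decompose it into at most $m$ powers of simple cycles, by repeatedly choosing a simple cycle in its support and subtracting it as often as possible. Do the same, separately, for the erased negative cycles. This gives at most $2m$ powers *belonging to segment $j$*. Those of nonnegative effect have total effect at least $P_j$, since the powers in the first group sum to $P_j$.

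Every state on one of these cycles is the source of a transition of $\pi_j$ and the target of a transition of $\pi_j$. Its first and last occurrences in $\pi$ are marked. Hence the first is at a position $\le i_{j-1}$ and the last is at a position $\ge i_j$.

*Reassembling.* The walk $\sigma_1\cdots\sigma_r$ has junctions $0,\dots,r$ corresponding to the marked positions. Rotate all cycles as in Section 2. Insert each nonnegative power at the junction of the first occurrence of its base state. Insert each negative power at the junction of the last occurrence of its base state. At each junction, put the nonnegative powers first. The result is a rearrangement of cost at most $r(n-1+2m)\le R$.

*Heights.* Consider the point at the end of a prefix $\sigma'$ of $\sigma_j$. All nonnegative powers belonging to segments $\le j$ precede it. No negative power belonging to a segment $\ge j$ precedes it. Its height is therefore at least
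$$w(\pi_1\cdots\pi_{j-1})+P_j+w(\sigma').$$
By (1), this is at least the minimum height of $\pi$. The initial and final heights are unchanged. Finally, within the powers inserted at a junction, the height is at least the smaller of the heights on entering and on leaving that junction. ∎

Lemma 4 respects one barrier. The next lemma respects two, provided that the walk does not oscillate much. The *variation* $\operatorname{var}(\pi)$ is the sum of the absolute values of the weights along $\pi$.

**Lemma 5.** *Suppose that the heights of $\pi$ lie in a closed interval $I$ of length $D$, and that $\operatorname{var}(\pi)\le VD$ for an integer $V\ge1$. Then $\pi$ has a rearrangement of cost at most $4VR$ whose heights lie in $I$.*

*Proof.* Greedily write $\pi=\pi_1e_1\cdots\pi_re_r\pi_{r+1}$, where the $e_i$ are transitions, every $\pi_i$ has variation at most $D/2$, and $\operatorname{var}(\pi_ie_i)>D/2$ for $i\le r$. Then $r<2V$. (If $D=0$, then $r=0$.)

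Suppose that $\pi_i$ starts in the lower half of $I$. Rearrange it by Lemma 4. The result does not go below $I$. It does not go above $I$ either, because its variation is still at most $D/2$. If $\pi_i$ starts in the upper half, argue in the same way with the weights $-w$.

The total cost is at most $(r+1)(R+1)\le4VR$. ∎

## 4. Runs that cannot be lifted

In this section the OCA has no equality tests.

A valid configuration $u$ is *escaping* if there are a simple path $\sigma$ and a simple cycle $\gamma$ of positive effect such that $\sigma\gamma^j$ gives a run from $u$ for every $j\ge0$. All other valid configurations are *trapped*.

**Proposition 6.** *Let $\rho$ be a repetition-free run all of whose configurations are trapped. Then there is a run of cost at most $M$ with the same source and target.*

The rest of the section proves this proposition.

### 4.1 The modulus of a configuration

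For a state $q$, let $g(q)$ be the largest effect of a simple cycle based at $q$ that is nonnegative from $0$. Put $g(q)=0$ if there is no such cycle. For $z\ge0$, define
$$\lambda(p,z)=\max\{g(q):\text{some simple path from $p$ to $q$ is nonnegative from }z\}.$$
Neither definition refers to the tests. We record two properties.

**(A)** The function $\lambda$ takes at most $n$ values, is nondecreasing in $z$, and satisfies $\lambda(p,z)\ge g(p)\ge0$.

**(B)** Every simple cycle $\kappa$ contains a state $r$ with $g(r)\ge w(\kappa)$. If $\kappa$ is based at $p$ and is nonnegative from $z$, then $\lambda(p,z)\ge w(\kappa)$.

Property (A) is immediate. The first part of (B) is trivial if $w(\kappa)\le0$ and follows by rotation otherwise. For the second part, the shortest prefix of $\kappa$ ending in $r$ is a simple path that is nonnegative from $z$.

For $A>0$, let
$$X(p,A)=\{z:(p,z)\text{ is trapped and }\lambda(p,z)=A\}.$$

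**Lemma 7.** *The set $X(p,A)$ meets at most $2k$ residue classes modulo $A$.*

*Proof.* Suppose that the set is nonempty, and let $z_0$ be its least element. There is a simple path $\sigma$ from $p$ to some state $q$ that is nonnegative from $z_0$, together with a simple cycle $\gamma$ at $q$ of effect $A$ that is nonnegative from $0$.

Let $z\in X(p,A)$. Since $z\ge z_0$, the infinite walk $\sigma\gamma\gamma\cdots$ is nonnegative from $z$. Since $(p,z)$ is trapped, this walk violates some test $x\ne c$ at some state $r$. Thus $z=c-w(\pi)$ for a prefix $\pi$ ending in $r$.

The state $r$ occurs at most once on $\sigma$ and at most once in each turn of $\gamma$. So the effects of the prefixes ending in $r$ lie in at most two classes modulo $A$. Each test therefore accounts for at most two classes of $z$. ∎

### 4.2 The modulus rarely changes

**Lemma 8.** *The value of $\lambda$ strictly increases in at most $2kn^2=Kn$ steps of $\rho$.*

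*Proof.* Consider a step from $(p,z)$ to $(p',z')$ along a transition $e$, with
$$A=\lambda(p,z)<\lambda(p',z')=A'.$$
Choose a simple path $\sigma$ from $p'$ to a state $q$ with $g(q)=A'$ that is nonnegative from $z'$. Then $e\sigma$ is nonnegative from $z$. It is not a simple path, since otherwise $A\ge A'$. Hence $\sigma$ visits $p$. Write $e\sigma=\kappa\sigma'$, where $\kappa$ is a simple cycle at $p$ and $\sigma'$ is a simple path from $p$ to $q$.

The path $\sigma'$ is nonnegative from $z+w(\kappa)$, so $\lambda(p,z+w(\kappa))\ge A'>A$. Monotonicity gives $w(\kappa)>0$, and (B) gives $w(\kappa)\le A$. Therefore
$$A>0\qquad\text{and}\qquad\lambda(p,z+A)>A.$$

It follows that $z$ is the largest element of $X(p,A)$ in its residue class modulo $A$. There are at most $n$ choices for $p$, at most $n$ for $A$, and, by Lemma 7, at most $2k$ for the class. These choices determine $(p,z)$, which occurs at most once on $\rho$. ∎

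Call a maximal subrun of $\rho$ on which $\lambda$ is constant a *window*. Consecutive windows are separated by one step. A strictly decreasing sequence of values of $\lambda$ has at most $n$ terms. So Lemma 8 gives
$$\#\text{windows}\le n(Kn+1)\le2Kn^2.\tag{2}$$

### 4.3 A height function for a window

Fix a window, let $A$ be its value of $\lambda$, and put $L=\max(A,1)$. Let $(Q',T')$ be the graph of the states and transitions that occur in the window.

**Lemma 9.** *There is a function $\varphi:Q'\to\mathbb Z$ such that the height $h(q,z)=z-\varphi(q)$ has the following properties.*

1. *Every step of the window raises the height by at most $L$.*
2. *Any $L$ consecutive integers contain the heights of at most $K$ configurations of the window.*

*Proof.* By (A), $g(q)\le A$ for all $q\in Q'$. By (B), every simple cycle of $(Q',T')$ has effect at most $A\le L$. Hence this graph has no positive cycle for the weights $w(e)-L$.

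Let $\varphi(q)$ be the maximum weight, for these weights, of a possibly empty walk in $(Q',T')$ ending in $q$. For a transition $e\in T'$ from $p$ to $q$ we have $\varphi(q)\ge\varphi(p)+w(e)-L$. So $e$ changes the height by
$$\hat w(e):=w(e)+\varphi(p)-\varphi(q)\le L .$$

For the second property, fix a state $p$. Then $L$ consecutive heights correspond to $L$ consecutive counter values. If $A>0$, these values are pairwise incongruent modulo $A$, so at most $2k$ of them lie in $X(p,A)$. If $A=0$, there is only one value. Summing over the states gives at most $2kn=K$ configurations. ∎

A step may still lower the height by an arbitrarily large amount.

### 4.4 Rearranging a window

The *critical levels* of the window are the following integers, of which there are at most $k+n$:

- $c-\varphi(q)$, for each test $x\ne c$ at a state $q\in Q'$;
- $-1-\varphi(q)$, for each $q\in Q'$.

A step from height $y$ to height $y'$ *meets* a level $\theta$ if $\min(y,y')\le\theta\le\max(y,y')$.

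**At most $3K+1$ steps meet a given level $\theta$.** By Lemma 9(2) and repetition-freeness, at most $2K$ steps start at a height in $[\theta-L,\theta]$. By Lemma 9(1), every other step meeting $\theta$ has $y>\theta\ge y'$. Between two such downward steps there is a step with $y\le\theta<y'$. This upward step starts in $(\theta-L,\theta]$, so there are at most $K$ steps like it. Hence there are at most $K+1$ such downward steps.

Cut the window at all steps that meet a critical level, and call the remaining subruns *pieces*. Then
$$\#\text{pieces}\le(3K+1)(k+n)+1\le4K(k+n).\tag{3}$$

Fix a piece with at least one step. Let $I$ be the interval from its minimum height to its maximum height, and let $D$ be the length of $I$. The intervals spanned by its steps cover $I$, so $I$ contains no critical level.

**The piece has small variation.** By Lemma 9(2), it has at most $K(D/L+1)$ configurations. Each step rises by at most $\min(L,D)$. The total ascent is therefore at most
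$$K(D/L+1)\min(L,D)\le2KD.$$
The total descent exceeds the total ascent by at most $D$. So the variation for the weights $\hat w$ is at most $(4K+1)D\le5KD$.

Apply Lemma 5 with the weights $\hat w$. It gives a rearrangement of cost at most $20KR$ whose heights lie in $I$. The source and target configurations are unchanged.

**The rearrangement is a run.** Let $(q,z)$ be one of its configurations. Its height $z-\varphi(q)$ is not critical, so $z$ passes all tests at $q$. The state $q$ also occurs in the original piece, with a nonnegative counter value. Thus $I$ contains a point above the critical level $-1-\varphi(q)$. Since $I$ does not contain that level, all of $I$ lies above it. Hence $z\ge0$.

Replace every piece of every window in this way, and keep the steps between them. Each piece, together with the step following it, costs at most $21KR$. By (2) and (3), the total cost is at most
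$$2Kn^2\cdot4K(k+n)\cdot21KR=M.$$
This proves Proposition 6. ∎

## 5. Lifting, and the proof of Theorem 3

Call a configuration *co-escaping* if it is escaping in the reverse OCA. By reversal, Proposition 6 also holds for repetition-free runs with no co-escaping configuration.

The next lemma combines the lifting construction of [6, Section 5.2] with Lemma 4.

**Lemma 10.** *Let the OCA be strongly connected and have no equality tests. Suppose that $u$ is escaping, $v$ is co-escaping, and $v$ is reachable from $u$. Then there is a run from $u$ to $v$ of cost at most $R+2n$.*

*Proof.* Let $\pi$ be the walk of a run from $u$ to $v$. There are simple paths $\sigma,\tau$ and simple cycles $\gamma,\delta$, with $w(\gamma)=A>0$ and $w(\delta)=-B<0$, such that for all $a,b\ge0$:

- $\sigma\gamma^a$ gives a run starting in $u$;
- $\delta^b\tau$ gives a run ending in $v$.

By strong connectivity, choose a walk $\bar\sigma$ from the end of $\sigma$ to its start, and a walk $\bar\tau$ from the end of $\tau$ to its start. Put $\alpha=w(\sigma\bar\sigma)$ and $\beta=w(\bar\tau\tau)$. The walk
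$$\mu=\bar\sigma\,(\sigma\bar\sigma)^{A-1}\,\pi\,(\bar\tau\tau)^{B-1}\,\bar\tau$$
leads from the base of $\gamma$ to the base of $\delta$, and
$$w(\sigma\mu\tau)=A\alpha+w(\pi)+B\beta.$$
By Lemma 4, $\mu$ has a rearrangement $\mu'$ of cost at most $R$.

For a large integer $H$, put $a=HB-\alpha>0$ and $b=HA+\beta>0$. Then $aA-bB=-A\alpha-B\beta$, so the walk
$$\sigma\,\gamma^a\,\mu'\,\delta^b\,\tau$$
has effect $w(\pi)$. Started in $u$, it ends in $v$. Its prefix $\sigma\gamma^a$ and its suffix $\delta^b\tau$ therefore visit only valid configurations.

The walk $\mu'$ does not depend on $H$. For large $H$, all counter values along it are positive and exceed every tested value. So we have a run, and its cost is at most $2(n-1)+2+R$. ∎

**Lemma 11.** *In a strongly connected OCA without equality tests, if $t$ is reachable from $s$, then it is reachable by a run of cost at most $3M$.*

*Proof.* Take a repetition-free run from $s$ to $t$. If it has no escaping configuration, apply Proposition 6.

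Otherwise, let $u$ be its first escaping configuration. All earlier configurations are trapped, so the part from $s$ to $u$ can be replaced by a run of cost at most $M+1$.

If the part from $u$ to $t$ has no co-escaping configuration, it can be replaced by a run of cost at most $M$. Otherwise, let $v$ be its last co-escaping configuration. The part from $v$ to $t$ can be replaced at cost at most $M+1$. By Lemma 10, the part from $u$ to $v$ can be replaced at cost at most $R+2n$.

In every case the total is at most $2M+2+R+2n\le3M$. ∎

**Proof of Theorem 3.** Let $G_0$ be the graph obtained by deleting all states that carry an equality test. Take a repetition-free run from $s$ to $t$. Each deleted state has at most one valid configuration, so the run visits it at most once. Hence at most $2n$ steps are incident to deleted states, and the run has at most $n+1$ maximal stretches inside $G_0$. Each stretch changes its strongly connected component of $G_0$ at most $n-1$ times.

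Cut the run at the steps incident to deleted states and at the steps that change component. This leaves at most $n^2+2n\le3n^2$ parts. Each part is a single configuration or a run inside one component of $G_0$. In the latter case, apply Lemma 11 to that component, viewed as an OCA on its own. The resulting run has cost at most
$$N:=12n^2M=O\big(k^3n^8(k+n)(n+m)\big).\qquad∎$$

## 6. Proofs of Theorems 1 and 2

Consider a possibly parametric OCA. Every valuation of the parameters gives an OCA with the same bounds $n,m,k$. So the single bound $N$ of Theorem 3 applies to all valuations.

### 6.1 A formula for reachability

Encode states and transitions by integers. Validity of a configuration and the one-step relation then have quantifier-free linear definitions of polynomial size.

We next express that $(p,z')$ is reached from $(p,z)$ by a run along a positive power of a closed walk of length $\ell$, where $1\le\ell\le n$. Existentially quantify transitions $e_1,\dots,e_\ell$, states $r_0,\dots,r_\ell$ and integers $u_0,\dots,u_\ell,E,\Delta$, and require the following.

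1. $r_0=r_\ell=p$ and $u_0=z$. For each $i\ge1$, the transition $e_i$ leads from $r_{i-1}$ to $r_i$, and $u_i=u_{i-1}+w(e_i)$.
2. $E=u_\ell-u_0$ and $z'=u_\ell+\Delta$.
3. $E\mid\Delta$, and $E,\Delta$ are both nonnegative or both nonpositive.
4. For each $i$, the configurations $(r_i,u_i)$ and $(r_i,u_i+\Delta)$ are valid.
5. For each $i$ and each test $x\ne c$ at $r_i$, if $c$ lies strictly between $u_i$ and $u_i+\Delta$, then
$$\exists d\ \big(0<d<|E|\ \wedge\ E\mid c-u_i-d\big).$$

Condition 3 says that $\Delta=jE$ for some $j\ge0$, with the convention that $0$ divides only $0$. During $j+1$ turns of the closed walk, the counter values at position $i$ are $u_i,u_i+E,\dots,u_i+\Delta$.

Condition 4 checks both ends of this progression. That suffices for nonnegativity and for equality tests. Condition 5 says that no interior term fails a disequality test; its premise implies $E\ne0$. So the conditions are necessary and sufficient. Using a case distinction over transitions or states for each $i$ separately, they have polynomial size.

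Let $\mathrm{Block}$ be the disjunction of these formulas over all $\ell$, the one-step relation, and equality of configurations. Define
$$\mathrm{Reach}(s,t):=\mathrm{Valid}(s)\wedge\exists s_0,\dots,s_N\Big(s_0=s\wedge s_N=t\wedge\bigwedge_{i=1}^{N}\mathrm{Block}(s_{i-1},s_i)\Big).$$
Every solution describes a run. Conversely, by Theorem 3, every reachable pair gives a solution. Thus $\mathrm{Reach}$ defines reachability under every valuation of the parameters. It is an existential formula of linear arithmetic with divisibility, computable in polynomial time.

Suppose now that the updates are constants. Every divisibility atom occurs positively and has the form $E\mid Y$ with $E=\sum_i w(e_i)$. We may replace it by
$$\exists j,v_1,\dots,v_\ell\ \Big(Y=\sum_{i=1}^{\ell}v_i\ \wedge\ \bigwedge_{i=1}^{\ell}\ \bigvee_{e\in T}\big(e_i=e\wedge v_i=w(e)\cdot j\big)\Big).$$
This is linear because each $w(e)$ is a constant. So $\mathrm{Reach}$ becomes an existential Presburger formula of polynomial size.

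For control-state reachability, existentially quantify the counter value of $t$.

### 6.2 Repeated reachability

Fix a valuation, and let $G_0$ be as in the proof of Theorem 3. We claim that some infinite run from $s$ visits a state $f$ infinitely often if and only if one of the following holds.

- **(a)** Some configuration $(f,z)$ is reachable from $s$ and reaches itself by a nonempty run.
- **(b)** Some configuration $(q,z)$, with $z$ above all tested values, is reachable from $s$. Moreover, there is a simple cycle $\gamma$ at $q$ that has positive effect, is nonnegative from $0$, and lies in a component of $G_0$ containing $f$.

Condition (a) is clearly sufficient. Under (b), fix a closed walk at $q$ through $f$ in $G_0$. Iterate $\gamma$ until this walk can be followed entirely above zero and above all tested values. Follow it, and repeat.

Conversely, take an infinite run that visits $f$ infinitely often. If some configuration occurs infinitely often, then a visit to $f$ lies between two of its occurrences, and (a) holds.

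Otherwise, the counter tends to infinity. The transitions used infinitely often then form a strongly connected subgraph of $G_0$ containing $f$. This subgraph has a positive simple cycle, since otherwise the effects of its walks would be bounded above. Rotate that cycle so that it is nonnegative from $0$. Its base state is visited with arbitrarily large counter values, so (b) holds.

Both conditions are expressed by polynomial-size existential formulas built from $\mathrm{Reach}$ and linear constraints.

### 6.3 Complexity

**Proof of Theorem 1.** With constant updates, all three problems reduce in polynomial time to satisfiability of existential Presburger formulas. That problem is in NP, by the bounds on solutions of linear Diophantine systems in [5].

Reachability is NP-hard even without tests, by reduction from Subset Sum [11]. It reduces to the other two problems. Given a target $(q,z)$, add a new state with the test $x=z$ and a loop of update $0$, entered from $q$ with update $0$. ∎

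**Proof of Theorem 2.** The formulas above reduce all three problems to EPAD in polynomial time, and EPAD is in NEXPTIME [14].

The converse reduction follows [11], and we recall it. We may assume that the formula is a positive Boolean combination of atoms $Y\ge0$ and $Y\mid Z$, with $Y,Z$ linear. Indeed, $Y\nmid Z$ is equivalent to
$$(Y=0\wedge Z\ne0)\ \vee\ \exists d\,(0<d<|Y|\wedge Y\mid Z-d).$$

Treat the variables as parameters. For each atom, build a gadget whose entry and exit states test $x=0$.

- For $Y\ge0$, add $Y$ and then $-Y$.
- For $Y\mid Z$, add either $Z$ or $-Z$, entering a state with loops $Y$ and $-Y$. Then exit with update $0$.

A gadget can be traversed exactly when its atom holds. Compose the gadgets in series for conjunction and in parallel for disjunction. ∎

**Remark.** A test $x\ge c$ with $c\ge0$ is simulated by subtracting $c$ and adding it back. So reachability with binary updates is NP-complete for every subset of the tests $=,\ne,\ge$, whereas tests $\le$ make it PSPACE-complete [10]. Theorem 2 does not cover parametric updates combined with tests $\le$, which is the setting of the long-standing problem of Ibarra et al. [12].

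## References

1. S. Almagor, N. Cohen, G. A. Pérez, M. Shirmohammadi, J. Worrell. Coverability in 1-VASS with disequality tests. *CONCUR 2020*. arXiv:1902.06576.
2. I. Barros, M. Cadilhac, G. A. Pérez. NEXP-completeness of existential Presburger arithmetic with divisibility. arXiv:2606.14167, 2026.
3. C. Bizière, W. Czerwiński, R. Guttenberg, J. Leroux, V. Michielini, Ł. Orlikowski, A. Puch, H. Sinclair-Banks. Reachability in VASS extended with integer counters. *LICS 2026*. arXiv:2603.05221.
4. B. Bollig, K. Quaas, A. Sangnier. The complexity of flat Freeze LTL. *Logical Methods in Computer Science* 15(3), 2019.
5. I. Borosh, L. B. Treybig. Bounds on positive integral solutions of linear Diophantine equations. *Proceedings of the AMS* 55, 1976.
6. D. Chistikov, W. Czerwiński, P. Hofman, M. Pilipczuk, M. Wehar. Shortest paths in one-counter systems. *Logical Methods in Computer Science* 15(1), 2019.
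7. D. Chistikov, J. Leroux, H. Sinclair-Banks, N. Waldburger. Invariants for one-counter automata with disequality tests. *CONCUR 2024*. arXiv:2408.11908.
8. J.-L. Deléage, L. Pierre. The rational index of the Dyck language $D_1'^*$. *Theoretical Computer Science* 47, 1986.
9. S. Demri, A. Sangnier. When model-checking Freeze LTL over counter machines becomes decidable. *FoSSaCS 2010*.
10. J. Fearnley, M. Jurdziński. Reachability in two-clock timed automata is PSPACE-complete. *Information and Computation* 243, 2015.
11. C. Haase, S. Kreutzer, J. Ouaknine, J. Worrell. Reachability in succinct and parametric one-counter automata. *CONCUR 2009*.
12. O. H. Ibarra, T. Jiang, N. Trân, H. Wang. New decidability results concerning two-way counter machines and applications. *ICALP 1993*.
13. A. Lechner, R. Mayr, J. Ouaknine, A. Pouly, J. Worrell. Model checking flat Freeze LTL on one-counter automata. *Logical Methods in Computer Science* 14(4), 2018.
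14. A. Lechner, J. Ouaknine, J. Worrell. On the complexity of linear arithmetic with divisibility. *LICS 2015*.
15. L. Lipshitz. The Diophantine problem for addition and divisibility. *Transactions of the AMS* 235, 1978.
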